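# Particle-number laws and an infinite saddle-node cascade at the band edges of quasiperiodic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study localized steady states of a repulsive one-dimensional Bose–Einstein condensate in an infinite quasiperiodic lattice, without rational approximation. Let $N_*$ be the least number of particles of a state whose chemical potential lies in a gap, at a distance $\delta$ above a band edge. For every continuous quasiperiodic potential, we prove that $\delta/N_*$ tends to the largest inverse participation ratio of a linear edge state. At an extended edge we find the sharp square-root law for $N_*$. At a localized edge of an analytic two-frequency Diophantine lattice, $N_*$ is linear in $\delta$ up to a logarithmic factor. We also prove that saddle-node bifurcations accumulate at every localized edge, for all incommensurate frequencies and all phases. For almost every phase, no family of gap solitons branches off from the zero solution at such an edge.

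## I. Introduction

Two optical lattices with incommensurate periods can support localized and extended linear states, separated by a mobility edge. Repulsive interactions add solitons in the spectral gaps [1]. It is natural to ask how these solitons appear when the chemical potential leaves a band.

Zezyulin and Alfimov [2] addressed this question numerically, replacing the bichromatic lattice by a periodic approximant on a finite ring. They found that the number of particles grows linearly with the detuning below the mobility edge, and roughly as its square root above it. For a generic phase shift they observed a cascade of saddle-node bifurcations. Related numerical and few-mode results appear in [3,4], and cascades were seen earlier in disordered chains [5]. An approximant has isolated eigenvalues, so these findings do not settle what happens in the infinite lattice.

Several neighboring problems are understood rigorously. For periodic potentials, bifurcation from band edges and the effective-mass asymptotics are established [6,7]. For random chains, linear modes continue to nonlinear ones on Cantor-like parameter sets [8]. For almost periodic potentials, Pankov [9], extending [10], proved that gap solitons exist, without describing their behavior at the edge. A recent coding approach [11] classifies the states at a fixed chemical potential, under hypotheses that are checked numerically. We know of no earlier proof of either particle-number law, or of a cascade, for a quasiperiodic potential.

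The goal of this paper is to treat the infinite lattice directly. Theorems 1–3 determine the particle-number laws, with lower bounds that apply to all gap solitons. Theorem 4 proves that the cascade is infinite and requires only a positive Lyapunov exponent at the edge. It also exposes a difference from the approximants: for almost every phase, no family reaches a localized edge with vanishing amplitude.

Section II sets up the model and Sec. III describes the band edges. Section IV contains the theorems and their proofs. Section V discusses their scope.

## II. Model and a summary of basic facts

The stationary Gross–Pitaevskii equation is
$$
(\mu-H)\psi=\psi^3,\qquad H=H_\omega=-\tfrac12\partial_x^2+V,\qquad V(x)=\mathcal V(\omega+x\nu). \tag{1}
$$
Here $\mathcal V$ is real and continuous on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, the components of $\nu$ are rationally independent, and $\omega\in\mathbb T^d$ is the *phase*. The lattice of [2],
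$$
V(x)=v_1\cos 2x+v_2\cos(2\varphi x+\theta), \tag{2}
$$
has $\nu=(2,2\varphi)$ and $\omega=(0,\theta)$. Shifting $x$ moves the phase along its orbit. All orbits visit a given nonempty open set with uniformly bounded waiting times. Averages of quasiperiodic functions, denoted by a bar, converge uniformly.

The spectrum of $H_\omega$ does not depend on $\omega$. We fix a bounded gap $(E,E')$ and write $\mu=E+\delta$, with $0<\delta\le(E'-E)/2$. A *mode* is a pair $(\mu,\psi)$ solving (1) with real nonzero $\psi\in H^2(\mathbb R)$. Sets of modes carry the topology of $\mathbb R\times H^2$. We put
$$
N=\int\psi^2,\qquad P=\int\psi^4,\qquad \vec\psi=(\psi,\psi').
$$
For a fixed phase, $N_*(\delta)$ is the infimum of $N$ over all modes with $\mu=E+\delta$. Unmarked norms and inner products are those of $L^2$. Positive constants $c,C$ do not depend on $\omega$ or $\mu$, while $c_\mu,C_\mu$ may depend on $\mu$.

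We use the following facts.

(i) The operator $R=(\mu-H)^{-1}$ has norm $1/\delta$ and satisfies $R\ge-C_0$, where $C_0=2/(E'-E)$. Applying this bound to $f-(\mu-H)g$ gives
$$
(f,Rf)\ge 2(f,g)-(g,(\mu-H)g)-C_0\|f-(\mu-H)g\|^2. \tag{3}
$$

(ii) Let $T(x,y)$ be the transfer matrix of $Hu=\mu u$, and let $L(\mu)$ be its Lyapunov exponent. By Furman's uniform bound [12] and continuity, for each $\Gamma>L(E)$,
$$
\|T(x,y)\|\le Ce^{\Gamma|x-y|} \tag{4}
$$
for all phases and all $\mu$ close to $E$.

(iii) In the gap, the linear equation has an exponential dichotomy [13]. It has solutions $u_\pm$ decaying at $\pm\infty$ at rate $L(\mu)$, and the kernel of $R$ is bounded by $C_\mu e^{-c_\mu|x-y|}$.

Dichotomies survive small perturbations [14]. Given a compact range of $\mu$ in the gap and $0<\gamma<\min L(\mu)$, there are $\sigma,C'>0$ with the following property. If $|W|\le3\sigma^2$ on $[x_0,\infty)$, then bounded solutions of $(H+W)u=\mu u$ satisfy
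$$
|\vec u(y)|\le C'e^{-\gamma(y-x)}|\vec u(x)|,\qquad y\ge x\ge x_0. \tag{5}
$$
The same holds on left half-lines.

(iv) At a maximum of $\psi^2$, Eq. (1) gives $\psi^2\le\mu-V$. Hence every mode obeys $|\psi''|\le C|\psi|$. Functions obeying this inequality, with unit Cauchy data, form a compact set in $C^1[0,1]$ and have isolated zeros. Therefore any two modes satisfy
$$
|\vec\psi(y)|\le e^{C|x-y|}|\vec\psi(x)|,\qquad \int_x^{x+1}\psi^2g^2\ge c\,|\vec\psi(x)|^2|\vec g(x)|^2. \tag{6}
$$
Together with $\psi=R\psi^3$, this yields
$$
\|\psi\|_\infty^2\ge\delta,\qquad \sup|\vec\psi|^4\le CP,\qquad \sup|\vec\psi|^2\le CN. \tag{7}
$$
Applying $\delta R^2\le R+C$ to $\psi^3$ gives
$$
\delta N\le(1+C\|\psi\|_\infty^2)P. \tag{8}
$$

## III. Two types of band edges

We call the edge $E$ *extended* if $Hu=Eu$ has a fundamental matrix $\Phi(x)e^{xM}$, where $\Phi$ is continuous, quasiperiodic and $SL(2,\mathbb R)$-valued, and $M$ is constant. Taking limits of translates shows that this property does not depend on the phase. Eliasson [15] proved that, for analytic $\mathcal V$ and Diophantine $\nu$, every sufficiently high gap edge is extended. He also proved that every gap edge is extended when $\mathcal V$ is small.

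We call the edge *localized* if $L=L(E)>0$. The Appendix checks that the lattice (2) has such an edge when $v_1$ is large.

For a localized edge we set
$$
\gamma=L/2,\qquad \Gamma=5L/4,\qquad \Lambda=[E,E+\delta_0],
$$
with $\delta_0$ small. Note that $3\gamma>\Gamma$. For a compact interval $J$, put
$$
e_J(x)=e^{-\gamma\operatorname{dist}(x,\partial J)},\qquad \|u\|_J=\max_J\frac{|\vec u|}{e_J}.
$$
We call $J$ a *barrier* for a given phase if $\|u\|_J<5\max_{\partial J}|\vec u|$ for every $\mu\in\Lambda$ and every nonzero solution of $Hu=\mu u$. By compactness, this condition is open in the phase.

The next lemma uses Pliss's hyperbolic times [16], chosen simultaneously for all $\mu\in\Lambda$.

**Lemma 1.** *Let $E$ be localized and $\delta_0$ small. Then $L(\mu)>\gamma$ on $\Lambda$, and the directions of $\vec u_\pm(0)$ extend continuously in $\mu$ to $\mu=E$. Almost every phase is regular, in the following sense. There are sets $\mathcal A,\mathcal B\subset\mathbb R$, unbounded in both directions, such that for all $\mu\in\Lambda$,*
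$$
\begin{aligned}
|\vec u_+(x)|&\le e^{-\gamma(x-a)}|\vec u_+(a)| &&(a\in\mathcal A,\ x\ge a),\\
|\vec u_-(x)|&\le e^{-\gamma(b-x)}|\vec u_-(b)| &&(b\in\mathcal B,\ x\le b).
\end{aligned}\tag{9}
$$
*For a regular phase, $u_\pm$ are independent, and every such $[a,b]$ with $e^{-\gamma(b-a)}\le\frac12$ is a barrier. Every phase has arbitrarily long barriers arbitrarily far away in both directions.*

*Proof.* The Weyl functions $u_\pm'(0)/u_\pm(0)$ are monotone in $\mu$ between poles. Each has at most one pole in the gap, since a Dirichlet condition at $0$ changes the resolvent by rank one. So the directions have limits as $\mu\downarrow E$, and these define $u_\pm$ at $E$.

Write $(\ln|\vec u_\pm|)'=h_\pm(\omega+x\nu,\mu)$. The functions $h_\pm$ are bounded, measurable in $\omega$ and continuous in $\mu\in\Lambda$. For $\mu>E$ their means over the torus are $\mp L(\mu)$. By dominated convergence, $L(\mu)$ has a limit as $\mu\downarrow E$. This limit is $L(E)$, because $L$ is subharmonic in complex $\mu$ and a segment is non-thin at its endpoint [17].

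For small $\delta_0$, it follows that $\sup_\Lambda h_++\gamma$ has negative mean and $\inf_\Lambda h_--\gamma$ has positive mean. Let $S_\pm(x)$ be the primitives of these two functions along an orbit. By Birkhoff's theorem, for almost every phase $S_+$ runs from $+\infty$ to $-\infty$, and $S_-$ runs from $-\infty$ to $+\infty$. Let $\mathcal A$ consist of the last visits of $S_+$ to each level, and $\mathcal B$ of the first visits of $S_-$. Then (9) holds. In particular, $u_-$ is unbounded at $+\infty$ and is independent of $u_+$.

Normalize $|\vec u_+(a)|=|\vec u_-(b)|=1$ and write $u=k_+u_++k_-u_-$. Evaluation at $a$ and $b$ gives $|k_\pm|\le2\max_{\partial J}|\vec u|$. Hence $\|u\|_J\le4\max_{\partial J}|\vec u|$. The last assertion follows from openness and recurrence. ∎

## IV. Gap solitons near band edges

### A. General laws

Every mode defines a compact self-adjoint operator $B=\psi R\psi$, and $B\psi^2=\psi^2$. The eigenvalue $1$ is simple. Indeed, if $Bv=v$, then $u=R(\psi v)$ is a decaying solution of $(\mu-H)u=\psi^2u$, and so is a multiple of $\psi$.

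We call a mode *fundamental* if $1$ is the largest eigenvalue of $B$. The operator $B$ depends norm-continuously on the mode. By simplicity, a connected set of modes that contains one fundamental mode therefore consists of fundamental modes.

We use the dual variational method [18]. Put
$$
Q_\omega(f)=(f,Rf),\qquad K(\mu)=\sup_{\|f\|_{4/3}=1}Q_\omega(f)\in(0,\infty).
$$
By the resolvent identity, $Q_\omega(f)$ is equicontinuous in $\omega$ on the unit sphere. Since $K$ is invariant under translations, it does not depend on the phase.

The following quantitative form of the existence theorem of [9] uses concentration compactness and a barycenter of the kind introduced in [19].

**Lemma 2.** *Fix $\mu$, $\epsilon\in(0,1)$ and $0<\gamma<L(\mu)$. There are $c_1,C_1>0$ such that every phase has a fundamental mode with $K^{-2}\le P\le(1-\epsilon)^{-2}K^{-2}$ and*
$$
|\vec\psi(0)|\ge c_1,\qquad |\vec\psi(x)|\le C_1e^{-\gamma|x|}. \tag{10}
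$$

*Proof.* We may decrease $\epsilon$ as needed.

*Concentration.* Let $\|f\|_{4/3}=1$ and $Q_\omega(f)\ge(1-\epsilon)K$. Cut the line into intervals $I_j$ of length $\ell$, and put $s_j=\int_{I_j}|f|^{4/3}$. When the cuts are shifted at random, two points are separated with probability at most $|x-y|/\ell$. By the kernel bound in (iii) and Young's inequality, some position of the cuts gives
$$
Q_\omega(f)\le K\sum_js_j^{3/2}+\frac{C_\mu}{\ell}\le K\max_j s_j^{1/2}+\frac{C_\mu}{\ell}.
$$
With $\ell=C_\mu/(\epsilon K)$, one interval $I$ has $s_j\ge1-4\epsilon$.

Put $z=(1-\partial_x^2)^{-1}f$. Then
$$
|z(x)|+|Rf(x)|\le C_\mu\big(\epsilon^{3/4}+e^{-c_\mu\operatorname{dist}(x,I)}\big). \tag{11}
$$
We also have $Rf=R[(1+2\mu-2V)z]-2z$ and $Q_\omega(f)\le\|Rf\|_4\le C_\mu\|Rf\|_\infty^{2/3}$. Hence $\|z\|_\infty\ge c_\mu$.

For any nonzero $f\in L^{4/3}$, let $\xi(f)$ be the center of mass of $(|z|-\frac12\|z\|_\infty)_+$. It is continuous and scale invariant, and it moves with translations. For the functions considered above, (11) shows that $|z|\le\frac14\|z\|_\infty$ outside a neighborhood of $I$ of bounded size. This neighborhood contains $\xi(f)$.

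*Maximizers with a fixed center.* The function
$$
F(\omega)=\sup\{Q_\omega(f):\|f\|_{4/3}=1,\ \xi(f)=0\}
$$
is continuous, and its maximum is $K$. We show that the supremum is attained when $F(\omega)>(1-\epsilon)K$.

Let $f_n\rightharpoonup f$ be a maximizing sequence. Then $z_n\to z$ locally uniformly, so the preceding step gives $f\ne0$ and $\xi(f)=0$. Along a subsequence, let
$$
s=\lim_{X\to\infty}\lim_{n\to\infty}\int_{|x|<X}|f_n|^{4/3}\ge1-4\epsilon.
$$
Then $\|f\|_{4/3}^{4/3}\le s$. Local compactness of $R$ and the decay of its kernel give
$$
F\le Q_\omega(f)+K(1-s)^{3/2}\le Fs^{3/2}+K(1-s)^{3/2}.
$$
Thus $F(1-s)\le K(1-s)^{3/2}$, which forces $s=1$ for small $\epsilon$. So $f$ is a maximizer.

*Releasing the center.* The function $t\mapsto F(\omega+t\nu)$ has a local maximum above $(1-\epsilon)K$, at a time bounded uniformly in $\omega$. This is trivial if $F\equiv K$. Otherwise take $\epsilon$ so small that $\min F<(1-\epsilon)K$. Every orbit then passes below this level, above it, and below it again in bounded time.

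Since $\xi$ is continuous, the corresponding maximizer $f$ is a local maximizer of $Q_\omega$ on the whole unit sphere. With $Q=Q_\omega(f)$, it satisfies $Rf=Qf^{1/3}$. Hence $\psi=Q^{-1/2}f^{1/3}$ is a mode with $P=Q^{-2}$.

Take the second variation along $f(1+th)$, with $h$ bounded and $\int\psi^4h=0$. It gives $(\psi^3h,R\psi^3h)\le\frac13\int\psi^4h^2$. Thus $B\le\frac13$ on the orthogonal complement of $\psi^2$, and the mode is fundamental.

Finally, (11) gives $|\psi|\le\sigma$ outside a fixed interval. Now (5)–(7) give (10). ∎

We write $\psi_\mu$ for the mode obtained with $\epsilon=\delta$, so that $P(\psi_\mu)\sim K^{-2}$ as $\delta\to0$.

Trial functions give lower bounds on $K$. Put $D=E-H$. Suppose that, for some phase, a function $g\ne0$ is supported in an interval of length $\ell$ and satisfies
$$
(g,Dg)+2C_0\|Dg\|^2\le A\delta\|g\|^2, \tag{12}
$$
with $A$ fixed. For $f=(A+2)\delta g$ and small $\delta$, inequality (3) gives $(f,Rf)\ge\delta\|g\|^2$. Hölder's inequality gives $\|f\|_{4/3}^2\le C\delta^2\ell^{1/2}\|g\|^2$. Therefore $K\ge c\,\delta^{-1}\ell^{-1/2}$. By (8), for every phase,
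$$
P(\psi_\mu)\le C\delta^2\ell,\qquad N(\psi_\mu)\le C\delta\ell. \tag{13}
$$

Define the largest inverse participation ratio at the edge by
$$
\chi_*=\sup\Big\{\int\phi^4:\ \|\phi\|=1,\ H_\omega\phi=E\phi\ \text{ for some }\omega\in\mathbb T^d\Big\},
$$
with $\chi_*=0$ if no such $\phi$ exists.

**Theorem 1.** *For every bounded gap and every phase, as $\delta\to0$,*
$$
c\delta\le N_*(\delta)\le C\sqrt\delta,\qquad \frac{\delta}{N_*(\delta)}\to\chi_*.
$$

Thus an exactly linear law holds if and only if the edge is an eigenvalue for some phase. That phase need not be the phase of the given lattice.

*Proof.* The lower bound is contained in (7). For the upper bound, choose $u$ with $\|u\|=1$ and $\|Du\|\le\delta$. Put $\ell=\delta^{-1/2}$ and $\zeta_t(x)=\ell^{-1/2}\zeta((x-t)/\ell)$, where $\zeta\in C_c^\infty(0,1)$ and $\|\zeta\|=1$. Then $\int\|\zeta_tu\|^2dt=1$, and
$$
\int(\zeta_tu,D\zeta_tu)\,dt=(u,Du)+O(\ell^{-2}),\qquad \int\|D\zeta_tu\|^2dt\le2\delta^2+C\ell^{-2}.
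$$
Some $g=\zeta_tu$ therefore satisfies (12). By (13),
$$
P(\psi_\mu)\le C\delta^{3/2},\qquad N(\psi_\mu)\le C\sqrt\delta. \tag{14}
$$

If $\phi$ is a normalized edge state with $\int\phi^4=\chi$, then $f=\phi^3$ gives $K\ge\sqrt\chi/\delta-C$. By (8), $N(\psi_\mu)\le(1+o(1))\delta/\chi$. Hence $\liminf\delta/N_*\ge\chi_*$.

For the converse, let $\chi_0$ be the largest limit of $\int u_n^4$ over sequences with $\|u_n\|=1$ and $\|(H_{\omega_n}-E)u_n\|\to0$. It is attained, by a diagonal argument. Modes with $\delta,N\to0$ give such sequences after normalization, so (8) implies $\limsup\delta/N_*\le\chi_0$.

Suppose $\chi_0>0$. Translate an extremal sequence so that $|u_n|$ is largest at $0$. Along a subsequence, $\omega_n\to\omega$ and $u_n\rightharpoonup u\neq0$ in $H^2$, with $H_\omega u=Eu$. Put $s=\|u\|^2\in(0,1]$. We have $(H_\omega-E)(u_n-u)\to0$ and $\|u_n-u\|^2\to1-s$. The Brezis–Lieb lemma gives
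$$
\chi_0\le\chi_*s^2+\chi_0(1-s)^2.
$$
Thus $\chi_0(2-s)\le\chi_*s$, and $\chi_0\le\chi_*$. ∎

### B. Localized edges

**Theorem 2.** *Let $\mathcal V$ be analytic on $\mathbb T^2$ and $\nu=(2,2\varphi)$, where $\operatorname{dist}(k\varphi,\mathbb Z)\ge ck^{-\tau}$ for all $k\ge1$. At a localized edge, for every phase and all small $\delta$,*
$$
c\delta\le N_*(\delta)\le C\delta\,|\ln\delta|^\tau.
$$
*For the golden ratio one can take $\tau=1$.*

*Proof.* We adapt an idea of Jitomirskaya and Last [20]. Let $T_n(\theta)=T(\pi n,0)$ at energy $E$ and phase $(0,\theta)$. Its maximal norm $M_n$ over real $\theta$ is at least $e^{\pi Ln}$. In a fixed complex strip, $\|T_n\|\le e^{Cn}$.

The three-lines theorem gives $\|T_n\|\le CM_n$ for $|\operatorname{Im}\theta|\le1/n$. By Cauchy's estimate, $\|T_n\|\ge M_n/2$ on a real arc of length $c/n$. By the Diophantine condition, rotation by $2\pi\varphi$ enters this arc within $Cn^\tau$ steps. So within distance $Cn^\tau$ of any point, on both sides, there are intervals $J$ of length $\pi n$ whose transfer matrices satisfy $\|T_J\|\ge\frac12e^{L|J|}$.

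Translate $\psi_\mu$ so that $|\vec\psi_\mu|$ is largest at $0$, divide by this maximum, and let $\delta\to0$. For some phase we obtain a solution of $Hu=Eu$ with $|\vec u|\le|\vec u(0)|=1$.

Split $\vec u$ at the left end of $J$ along the singular directions of $T_J$. The expanded component has size at most $\|T_J\|^{-1}$ at the left end. The contracted component has size at most $\|T_J\|^{-1}$ at the right end. Propagating both to the midpoint with (4) gives there
$$
|\vec u|\le Ce^{(\Gamma/2-L)|J|}=Ce^{-3\pi Ln/8}.
$$

Cut $u$ off smoothly at one such midpoint on each side of $[-1,1]$. If $n$ is a large multiple of $|\ln\delta|$, the resulting $g$ satisfies $\|Dg\|\le\delta\|g\|$, and hence (12). Apply (13) with $\ell=Cn^\tau$. ∎

### C. Extended edges

The envelope in the next theorem is the familiar effective-mass soliton, obtained formally for quasiperiodic lattices in [1].

**Theorem 3.** *At an extended edge, $Hu=Eu$ has solutions $p$ and $q-mxp$ with Wronskian $1$, where $p,q$ are quasiperiodic, $\overline{p^2}=1$ and $m>0$. Put $\kappa=\overline{p^4}$. For every phase,*
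$$
N_*(\delta)\sim N_0:=\frac{2\sqrt2}{\kappa}\sqrt{\frac{\delta}{m}}. \tag{15}
$$
*Any modes with $N\sim N_0$ satisfy $\|\psi\mp a_0(\cdot-x_0)p\|^2=o(N_0)$ for suitable signs and centers $x_0$, where*
$$
a_0(x)=\sqrt{2\delta/\kappa}\ \operatorname{sech}\big(\sqrt{2m\delta}\,x\big).
$$

*Proof.* Consider any sequence of modes with $\delta\to0$ and $N\le C\sqrt\delta$. Such sequences exist by (14). Put $\varepsilon=\|\psi\|_\infty=|\psi(x_0)|$. By (7), $\sqrt\delta\le\varepsilon\to0$.

*Floquet form.* The traceless matrix $M$ is not hyperbolic, since $E$ belongs to the spectrum. If $e^{xM}$ were bounded, then $Z=e^{-xM}\Phi^{-1}\vec\psi$ would obey $|Z'|\le C\varepsilon^2|Z|$. This would give $|\vec\psi|\ge c\varepsilon$ on an interval of length $\varepsilon^{-2}$, and hence $N\ge c$, a contradiction.

So $M$ is nilpotent and nonzero. After a constant change of basis,
$$
\Phi=\begin{pmatrix}p&q\\p'&q'-mp\end{pmatrix},\qquad M=\begin{pmatrix}0&-m\\0&0\end{pmatrix},\qquad \overline{p^2}=1,\quad m\ne0.
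$$

*Lower bounds.* Write $\vec\psi=\Phi\,(a,b)^{\mathsf T}$ and $G=2(\delta-\psi^2)\psi=O(\varepsilon^3)$. Then
$$
a'=-mb+qG,\qquad b'=-pG.
$$
Since $a=O(\varepsilon)$, integration over an interval of length $1/\varepsilon$ gives $b=O(\varepsilon^2)$. As functions of $X=\varepsilon(x-x_0)$, both $a/\varepsilon$ and $b/\varepsilon^2$ are therefore uniformly bounded and Lipschitz.

Along a subsequence, $\delta/\varepsilon^2\to\lambda\in[0,1]$ and $a/\varepsilon\to\alpha$ locally uniformly. Averaging in the integrated equations gives
$$
\alpha''=2m(\lambda\alpha-\kappa\alpha^3),\qquad\alpha(0)\ne0.
$$
The bound $N\le C\varepsilon$ implies $\alpha\in L^2$, so $\alpha'^2=m\alpha^2(2\lambda-\kappa\alpha^2)$. A nonzero decaying solution exists only if $m>0$ and $\lambda>0$. It is then a translate of $\pm\sqrt{2\lambda/\kappa}\operatorname{sech}(\sqrt{2m\lambda}\,X)$. Integrating over long bounded intervals in $X$ gives
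$$
N\ge(1-o(1))N_0,\qquad P\ge(1-o(1))P_0, \tag{16}
$$
where $N_0=\int a_0^2$ and $P_0=\kappa\int a_0^4=\frac43\delta N_0$.

*Asymptotics of $K$.* Take $f=(a_0p)^3$ and $g=a_0p-a_0'q/m$. Using $(H-E)q=-mp'$, we find
$$
(\mu-H)g=\delta g+\tfrac12a_0''p-\tfrac1m a_0''q'-\tfrac1{2m}a_0'''q.
$$
Averaging the identity $\det\Phi=1$ gives $2\,\overline{pq'}=1+m$. Hence
$$
(g,(\mu-H)g)=\int\Big(\delta a_0^2-\frac{a_0a_0''}{2m}\Big)+o(\delta^{3/2})\sim P_0.
$$
Also $(f,g)\sim P_0$, $\|f\|_{4/3}^2\sim P_0^{3/2}$ and $\|f-(\mu-H)g\|^2=O(\delta^{5/2})$. By (3), $K\ge(1-o(1))P_0^{-1/2}$. Applying (16) to $\psi_\mu$ gives the reverse bound. Thus $K\sim P_0^{-1/2}$, which is proportional to $\delta^{-3/4}$.

*Upper bound.* Fix $t\in(0,1)$, and let $R_t$ be the resolvent at $\mu-t\delta$. By the spectral theorem,
$$
R_t=R+t\delta RR_t\ge R+t\delta(1-C\delta)R^2.
$$
Testing with $\psi_\mu^3$ gives
$$
P+t\delta(1-C\delta)N\le K(\mu-t\delta)P^{3/2}=P\big[(1-t)^{-3/4}+o(1)\big].
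$$
Let $\delta\to0$ and then $t\to0$. We obtain $\limsup\delta N/P\le\frac34$, which proves (15).

If $N\sim N_0$, the limiting profile accounts for all the particles. This gives the last assertion. ∎

### D. The cascade of bifurcations

We call a mode $(\mu_0,\psi_0)$ a *saddle-node point* if two conditions hold.

- In some neighborhood, it is the only mode with $\mu\le\mu_0$.
- An injective analytic curve of modes $(\mu_0+t^{2k},\psi(t))$, with $k\ge1$ and $|t|$ small, passes through it.

Two families are thus born together at finite amplitude. Pitchfork and transcritical points do not satisfy this definition.

**Theorem 4.** *Let $\mathcal V$ be continuous, let $\nu$ be rationally independent, and suppose $L(E)>0$.*

*(a) For every phase and every small $\delta_1>0$, there is $\delta_2\in(0,\delta_1)$ such that infinitely many saddle-node points have $\delta_2<\delta<\delta_1$ and $P\le C\delta_1^{3/2}$. They occur within a bounded distance of every point of the lattice. In particular, bifurcation values accumulate at $E$, with amplitudes tending to zero.*

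*(b) For almost every phase, no continuous path of modes has $\mu\to E$ and $\|\psi\|_\infty\to0$.*

The proof plays two effects against each other. Barriers prevent a family from fading away or leaving its position. Yet the family cannot survive near a point where a much weaker soliton exists. It must therefore turn back.

**Lemma 3.** *There are $\rho,\eta>0$ such that no mode with $\mu\in\Lambda$ and $\sup|\vec\psi|\le\eta$ has $\|\psi\|_J=\rho$ on a barrier $J$.*

*Proof.* Suppose $\|\psi\|_J=\rho$. Let $u$ be the linear solution with the same Cauchy data at the midpoint of $J$. For $y$ between the midpoint and $x$, we have $e_J(y)=e_J(x)e^{-\gamma|x-y|}$. Duhamel's formula, (4) and $3\gamma>\Gamma$ give $|\vec\psi-\vec u|\le C\rho^3e_J^3$. The barrier inequality now yields
$$
\rho\le5(\eta+C\rho^3)+C\rho^3.
$$
This is false if $12C\rho^2<1$ and $\eta\le\rho/10$. ∎

We also require $4C_0\eta^2\le1$. We call a mode *small* if $\mu\in\Lambda$ and $\sup|\vec\psi|\le\eta$. By Lemma 3, if $\|\psi\|_J<\rho$ holds on a barrier for one member of a connected set of small modes, then it holds for all members.

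**Lemma 4 (no escape).** *A connected set of small modes at a fixed phase, with $\delta$ bounded away from zero, is relatively compact.*

*Proof.* Take $\sigma,C'$ from (5) for this range of $\mu$, and choose one member. It decays at least at rate $\gamma$. Choose a barrier $J$ so far to the right that this member has $\|\psi\|_J<\rho$, and $|\psi|\le\sigma/2$ beyond the midpoint $x_J$. Choose it also so long that $C'\rho e^{-\gamma|J|/2}<\sigma$.

All members then satisfy $C'|\vec\psi(x_J)|<\sigma$. By (5), the quantity $\sup_{x\ge x_J}|\psi|$ can never equal $\sigma$, so it stays below $\sigma$. Thus the right tails decay exponentially and uniformly. The left tails are treated in the same way. Equation (1) then gives compactness in $H^2$. ∎

**Lemma 5 (no fading).** *Let $\omega$ be regular, and fix $c_1,C_1>0$. There are $r>0$ and a neighborhood $\mathcal U$ of $\omega$ with the following property. If a connected set of small modes at a phase in $\mathcal U$ has a member satisfying (10), then all its members have $|\vec\psi(0)|>r$.*

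*Proof.* Fix a positive $a\in\mathcal A$ with $C_1e^{-\gamma a}<\rho$. Suppose that the claim fails, for a given $r<c_1$, in every neighborhood of $\omega$. By connectedness, there are phases $\omega_n\to\omega$ and members $\psi_n$ of such sets with $|\vec\psi_n(0)|=r$.

For each large $b\in\mathcal B$, the interval $[a,b]$ is a barrier for $\omega_n$ once $n$ is large. By (10) and Lemma 3, $\|\psi_n\|_{[a,b]}<\rho$. Let $n\to\infty$ along a subsequence, then let $b\to\infty$, and argue likewise on the left. We obtain a solution $\psi_r$ of (1), at phase $\omega$ and some $\mu_r\in\Lambda$, with
$$
|\vec\psi_r(0)|=r,\qquad|\vec\psi_r(x)|\le C_2e^{-\gamma|x|}.
$$
Here and below, $C_2$ denotes constants independent of $r$.

Suppose this happens for a sequence $r\to0$. Gronwall's inequality and (4) give $|\vec\psi_r(x)|\le C_2re^{\Gamma|x|}$. Normalize $|\vec u_\pm(0)|=1$ at $\mu_r$. By (9), the Wronskians satisfy
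$$
|\det(\vec\psi_r(0),\vec u_\pm(0))|\le2\int_{\pm x>0}|\psi_r^3u_\pm|\le C_2r\int\psi_r^2e^{(\Gamma-\gamma)|x|}=o(r).
$$
The last step is dominated convergence, using $3\gamma>\Gamma$.

Along a subsequence, $\mu_r$ converges in $\Lambda$, and $\vec\psi_r(0)/r$ tends to a unit vector parallel to both $\vec u_+(0)$ and $\vec u_-(0)$. This contradicts their independence in Lemma 1. ∎

**Lemma 6 (exclusion).** *Let $\psi$ and $g$ be small modes with the same $\mu$ and phase. Suppose that $\psi$ is fundamental and that $|g|$ attains its maximum in $[-X,X]$. Then*
$$
|\vec\psi(0)|^2\le Ce^{CX}N(g).
$$

*Proof.* Put $Y=\int\psi^2g^2$ and $f=\psi^2g$. Since $B\le1$, we have $(f,Rf)\le Y$. Inequality (3) gives
$$
Y\ge2Y-P(g)-2C_0\eta^2\big(Y+P(g)\big).
$$
Hence $Y\le3P(g)\le3\|g\|_\infty^2N(g)$. On the other hand, (6) gives $Y\ge ce^{-CX}|\vec\psi(0)|^2\|g\|_\infty^2$. ∎

*Proof of Theorem 4.* For (b), take a regular phase. A terminal segment of such a path would consist of small modes. By (5), any one of them satisfies (10) with some constants. Lemma 5 then keeps $|\vec\psi(0)|$ away from zero. This is a contradiction, because $\sup|\vec\psi|\le C\|\psi\|_\infty$.

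For (a), fix an arbitrary phase.

*Step 1: local structure.* Equation (1) is analytic in $(\mu,\psi)$. Its derivative $\mu-H-3\psi^2$ is Fredholm of index zero, with kernel of dimension at most one. By Lyapunov–Schmidt reduction, the modes locally form either an analytic graph over $\mu$ or the zero set of one analytic function $h(s,\mu)$ of two variables. Such a set is locally a finite union of analytic arcs and points, unless $h\equiv0$ [21].

The action $\frac12(\psi,(\mu-H)\psi)-\frac14P$ equals $P/4$ on modes. Differentiating it along an arc gives
$$
dP=2N\,d\mu. \tag{17}
$$

*Step 2: choice of parameters.* The set of modes is second countable, so the function $\mu$ has only countably many local minimum values on it. Choose $\mu_1\in(E,E+\delta_1)$ different from all of them. Translations do not change these values.

By (14), the modes $\psi_{\mu_1}$ have $P\le P_1:=C\delta_1^{3/2}$. By (7), all modes with $P\le P_1$ and $\mu\le\mu_1$ are small. Lemma 2 provides constants $c_1,C_1$ valid for all phases. Apply Lemma 5 with these constants, at any regular phase, to obtain $r$ and $\mathcal U$. Let $X$ bound the waiting time for $\mathcal U$.

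By (14), we can choose $\mu_2=E+\delta_2<\mu_1$ so that the mode $g=\psi_{\mu_2}$ of our lattice satisfies $Ce^{CX}N(g)<r^2$. Move the origin to a point within distance $X$ of the maximum of $|g|$ at which the phase lies in $\mathcal U$.

*Step 3: a family that must turn.* For the new origin, let $\mathcal C$ be the connected component of $(\mu_1,\psi_{\mu_1})$ among modes with
$$
\mu_2\le\mu\le\mu_1,\qquad P\le P_1.
$$
It is closed by (7), and compact by Lemma 4. All its members are fundamental, and by Lemma 5 they have $|\vec\psi(0)|>r$. Lemma 6 shows that none has $\mu=\mu_2$. Hence $\mu$ attains a minimum $\mu_0>\mu_2$ on $\mathcal C$, say at $\psi_0$.

Suppose that a point of $\mathcal C$ is a limit of modes with smaller $\mu$. By Step 1, an arc leaves this point along which $\mu$ decreases. By (17), $P$ decreases too, so an initial part of the arc lies in $\mathcal C$. This has two consequences. First, $\mu_0<\mu_1$, by the choice of $\mu_1$. Second, no mode near $(\mu_0,\psi_0)$ has $\mu<\mu_0$.

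*Step 4: isolation at $\mu_0$.* Near a mode that is not isolated among the modes at level $\mu_0$, we have $h(\cdot,\mu_0)\equiv0$. Such modes therefore form a closed set that is a one-dimensional manifold without boundary.

Suppose that $\psi_0$ belongs to this manifold. By (17), $P$ is constant on its component. That component thus lies in $\mathcal C$ and is compact. A nonzero tangent vector $w$ solves $(\mu_0-H)w=3\psi^2w$. For a fixed large $x$, (5) gives, on the whole component,
$$
|\det(\vec\psi(x),\vec w(x))|=4\Big|\int_x^\infty\psi^3w\Big|\le C_\mu|\vec\psi(x)|^3|\vec w(x)|<|\vec\psi(x)|\,|\vec w(x)|.
$$
So $\vec\psi(x)\cdot\vec w(x)\ne0$. The function $\psi\mapsto|\vec\psi(x)|^2$ then has no critical point on a compact manifold, which is impossible.

*Step 5: conclusion.* We have shown that $(\mu_0,\psi_0)$ is locally the only mode with $\mu\le\mu_0$. It is not isolated in $\mathcal C$, which is connected and reaches $\mu_1$. So a real branch of $\{h=0\}$ passes through it. This branch has an injective analytic Puiseux parametrization, along which $\mu(t)>\mu_0$ for $t\ne0$. After reparametrization, $\mu=\mu_0+t^{2k}$. Hence $(\mu_0,\psi_0)$ is a saddle-node point.

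By Lemma 2, the maximum of $|g|$ in Step 2 can be placed within a bounded distance of any prescribed point. Every sufficiently long interval therefore contains a point where one of these saddle-node modes has $|\vec\psi|>r$. By (6) and $P\le P_1$, a single mode can do so at only boundedly many unit-separated points. So there are infinitely many such modes. ∎

## V. Discussion and conclusion

The two particle-number laws observed in [2] have counterparts in the infinite lattice. For the potential (2) with the golden ratio, at every phase,
$$
\lim_{\delta\to0}\frac{\ln N_*(\delta)}{\ln\delta}=
\begin{cases}1&\text{at a localized edge},\\[2pt]1/2&\text{at an extended edge}.\end{cases}
$$
Theorem 1 shows that these are the extreme possible exponents.

The cascade needs neither a generic phase shift nor an arithmetic condition on the frequencies. It also occurs in symmetric lattices. For almost every phase, $N_*(\delta)$ tends to zero at a localized edge, although the particle number along an individual family never does. The curve $N_*$ is then an envelope of infinitely many families, which a finite approximant cannot display.

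Several questions remain open. We have not shown that $L(E)>0$ implies $\chi_*>0$, so the logarithm in Theorem 2 is removed only under the criterion of Theorem 1. The saddle-node points have finite even order, but we have not proved that they are quadratic. At edges that are neither localized nor extended, only Theorem 1 applies. Pitchfork bifurcations and dynamical stability, both examined in [2], are not treated here.

## Appendix: A localized edge of the bichromatic lattice

We check the hypothesis $L(E)>0$ for (2), with $v_2>0$ and irrational $\varphi$ fixed and $v_1$ large. The argument is the complex-phase method of Herman and of Sorets and Spencer [22]. We claim no novelty for it.

Let $I_n$ be the interval of length $\pi/2$ centered at $x_n=\pi(n+\frac12)$. Let $e_0$ be the lowest Dirichlet eigenvalue of $-\frac12\partial_x^2+v_1\cos2x$ on $I_n$. By the harmonic approximation, $e_0=-v_1+O(\sqrt{v_1})$, the ground state concentrates at $x_n$, and the next eigenvalue is at least $c\sqrt{v_1}$ higher. The lowest Bloch band shrinks to $e_0$ and is followed by a gap of that order. So (2) has a gap whose lower end satisfies $|E-e_0|\le v_2+o(1)$.

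Replace $\theta$ by $\theta+is$, with $s\in(0,1)$ fixed, and let $L_s$ be the Lyapunov exponent at $E$. The values $v_2\cos(2\varphi x_n+\theta+is)$ lie on an ellipse disjoint from $[-v_2,v_2]$. Taking the Schur complement onto the ground state shows that the Dirichlet problem for $H-E$ on $I_n$ has a uniformly bounded inverse. Every solution therefore satisfies
$$
m_n:=\max_{I_n}|u|\le v_1^C\max_{\partial I_n}|u|.
$$

At distance at least $\pi/8$ from all the $x_n$, we have $(|u|^2)''\ge cv_1|u|^2$. Combining the two bounds gives, for large $v_1$,
$$
m_n\le e^{-c\sqrt{v_1}}\max(m_{n-1},m_{n+1}),
$$
with $c$ independent of $s$. Every nonzero solution thus grows in at least one direction, and $L_s\ge c\sqrt{v_1}$.

Trivially $L_1\le C\sqrt{v_1}$. Convexity in $s$ gives $L_s\le(1-s)L_0+sL_1$. Choosing $s<c/C$ yields $L(E)=L_0>0$.
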